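# Isobar of an ideal Bose gas in a container of arbitrary shape: exactly two turning points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the isobar of a three-dimensional ideal Bose gas with Dirichlet walls has exactly two turning points for every sufficiently large particle number $N$. The container may be any bounded connected Lipschitz domain, and the ensemble may be canonical or grand canonical. The leading $N^{-1/3}$ and $N^{-1/4}$ shifts of the supercooling and superheating temperatures depend on the shape only through its surface area and lowest eigenvalue. Both temperatures are strictly higher in the grand canonical ensemble, by amounts of order $N^{-2/3}$ and $N^{-1}$. We also locate the equilibrium transition. Asymptotically, its temperature shift is $3/2$ times the supercooling shift, and its volume expansion is $5^{3/4}$ times the ratio of the two spinodal volumes.

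## I. INTRODUCTION

The partition function of finitely many particles is analytic, so heating them at fixed volume produces no singularity. Heating at fixed pressure is different. The volume must then be found by inverting the equation of state, and the inverse can be multivalued.

Park and Kim [1] found numerically that this happens for the canonical ideal Bose gas in a cube. Their computations, carried out up to $N=10^6$, show a zigzag in the isobar starting at $N=7616$. For a ball they reported the threshold $10458$ [2]. Jeon, Kim and Park [3] treated the grand canonical gas in a cube. They obtained large-$N$ formulae for the supercooling and superheating points by replacing lattice sums with integrals and balancing leading powers. Ref. [4] did the same for a square. Earlier studies of finite-size condensation include [5] at constant pressure and [6] at constant volume.

These works give no error bounds and do not exclude further turning points. Their large-$N$ spinodal formulae cover neither the canonical ensemble nor general shapes.

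More is known about particle statistics. Kocharovsky, Kocharovsky and Tarasov [7,8] derived scaling functions for the critical region and showed that the two ensembles differ there. Chatterjee and Diaconis [9] proved a non-Gaussian limit law for the condensate. Vogel [10] recently analyzed the boundary term rigorously at the critical density. To our knowledge, none of these determines the sign of the compressibility. The task is delicate because the bulk contribution to the pressure is independent of volume throughout the condensed phase.

Here we determine all solutions of the spinodal equation

$$
\left.\frac{\partial P}{\partial V}\right|_{T,N}=0 \tag{1}
$$

for large $N$, for every Lipschitz shape and in both ensembles. We then compare the ensembles and carry out the Maxwell construction. The results are collected in the theorem at the end of Sec. II.

## II. ANALYSIS

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with Lipschitz boundary, unit volume and surface area $A$. The container is $V^{1/3}\Omega$. Let $0<\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta/\pi^2$ on $\Omega$, and put $\gamma_j=\lambda_j-\lambda_1$ and $\gamma=\gamma_2$. The cube has $A=6$ and $\lambda_1=3$.

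As in [3], the basic variable is

$$
\varepsilon=\frac{\pi^2\hbar^2}{2mk_BTV^{2/3}} .
$$

Let $U(\varepsilon)$ be the mean of $\sum_j n_j\lambda_j$, where $n_j$ are the occupation numbers, and set $p=\varepsilon^{5/2}U$. Since $PV=\frac23k_BT\varepsilon U$, the dimensionless temperature and volume of [3] are

$$
\begin{aligned}
\mathcal T_P&=\Big(\tfrac{2m}{\pi^2\hbar^2}\Big)^{3/5}k_BTP^{-2/5}=\big(\tfrac23p\big)^{-2/5},\\
\mathcal V_P&=\Big(\tfrac{2mP}{\pi^2\hbar^2}\Big)^{3/5}V=(\varepsilon\mathcal T_P)^{-3/2}=\big(\tfrac23U\big)^{3/5}.
\end{aligned}\tag{2}
$$

Derivatives in $\varepsilon$ are taken at fixed $N$, which in the grand canonical ensemble is the mean particle number. The quantity $-U'$ is a positive variance, so $\mathcal V_P$ decreases strictly with $\varepsilon$. Hence both $d\mathcal T_P/d\mathcal V_P$ and $-\partial_VP$ have the sign of

$$
D:=\varepsilon^{-3/2}p'=\tfrac52U+\varepsilon U' ,\tag{3}
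$$

and (1) reads $D=0$.

Below, subscripts $\mathrm c$ and $\mathrm g$ label the two ensembles, and sums over $k,l$ start at $1$. The letters $c,C$ denote positive constants, which may depend on $\Omega$.

### Exact expressions

Define

$$
K(t)=\sum_{j\ge2}e^{-t\gamma_j},\qquad u=-K',\qquad v(t)=\tfrac52u(t)+tu'(t).
$$

The canonical partition function of $M$ particles is $e^{-M\varepsilon\lambda_1}h_M$, where

$$
\sum_{M\ge0}h_Mz^M=\frac1{1-z}\exp\sum_k\frac{z^k}{k}K(k\varepsilon),\tag{4}
$$

and $h_M=0$ for $M<0$. In the canonical ensemble put $r_k=h_{N-k}/h_N$. In the grand canonical ensemble put $r_k=z^k$, with $z\in(0,1)$ the fugacity measured from the ground level. Differentiating (4) gives, in both cases,

$$
N=\sum_kr_k[1+K(k\varepsilon)],\qquad U=\lambda_1N+\sum_kr_ku(k\varepsilon).\tag{5}
$$

Canonically, $h_M'=-\sum_lu(l\varepsilon)h_{M-l}$. Grand canonically, $(\ln z)'=B_1/B_0$, where

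$$
B_0=\sum_kkz^k[1+K(k\varepsilon)],\qquad B_1=\sum_kkz^ku(k\varepsilon).
$$

Therefore

$$
D=\tfrac52\lambda_1N+\sum_kr_kv(k\varepsilon)+R,\tag{6}
$$

$$
R_{\rm c}=\varepsilon\sum_{k,l}u(k\varepsilon)u(l\varepsilon)(r_kr_l-r_{k+l}),\qquad R_{\rm g}=\varepsilon B_1^2/B_0 .
$$

To bound $R_{\rm c}$ we use the concavity of the canonical fugacity in the particle number. This fact is known in queueing theory, from Shanthikumar and Yao [11] (see also [12]). We include a short proof.

**Lemma 1.** *Let $y_M=h_{M-1}/h_M$ and $d_M=y_M-y_{M-1}$. Then $d_1\ge d_2\ge\cdots\ge0$.*

*Proof.* The ground level alone gives $(y_0,y_1,y_2,\dots)=(0,1,1,\dots)$. Adding a level of weight $\alpha$ replaces $h_M$ by $\tilde h_M=h_M+\alpha\tilde h_{M-1}$. Then $\alpha\tilde y_M<1$ and

$$
y_M=\tilde y_M+f(\tilde y_M)\tilde d_M,\qquad f(y)=\frac{\alpha y}{1-\alpha y}.
$$

Here $f$ is increasing and convex with $f(0)=0$, and we may set $\tilde d_0=\tilde d_1>0$. Assume the claim for $y$.

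If $M$ were the first index with $\tilde d_M<0$, we would have $y_M\le\tilde y_M<\tilde y_{M-1}\le y_{M-1}$, a contradiction. If $M$ were the first index with $\tilde d_{M+1}>\tilde d_M=:d$, we would have

$$
d_{M+1}-d_M>d\,[f(\tilde y_M+d)-2f(\tilde y_M)+f(\tilde y_M-d)]\ge0,
$$

again a contradiction. The claim thus holds for finitely many levels, and it passes to the limit. ∎

For $k\le N$ the canonical $r_k$ equals $y_Ny_{N-1}\cdots y_{N-k+1}$, and $y_M\le1$ by (4). So $r_{k+l}\le r_kr_l$, and every term of $R_{\rm c}$ is nonnegative. In both ensembles we therefore have $0\le r_k\le r_1\le1$ and $R\ge0$. Keeping only the first term of $R_{\rm c}$ and of $B_1$ gives

$$
R_{\rm c}\ge\varepsilon u(\varepsilon)^2r_1d_N,\qquad R_{\rm g}\ge\varepsilon u(\varepsilon)^2r_1^2/B_0 .\tag{7}
$$

### Spectral asymptotics

The geometry enters through a theorem of Frank and Larson [13, Theorem 1.1], valid for every bounded Lipschitz open set. In our normalization it states that

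$$
\sum_j(\lambda-\lambda_j)_+=\frac{\pi}{15}\lambda^{5/2}-\frac{\pi A}{32}\lambda^2+o(\lambda^2)\qquad(\lambda\to\infty).
$$

Multiplying by $t^2e^{-t\lambda}$ and integrating over $\lambda$, we obtain

$$
K(t)=at^{-3/2}-bt^{-1}+o(|t|^{-1}),\qquad a=\frac{\pi^{3/2}}8,\quad b=\frac{\pi A}{16},\tag{8}
$$

as $t\to0$ in $|\arg t|\le\pi/4$. By Cauchy's estimate, (8) may be differentiated in a smaller sector.

The volume term cancels in $v$, leaving $t^2v\to-b/2$ and $t^3v'\to b$ as $t\to0$. Together with the spectral gap, this gives for all $t>0$

$$
|K^{(l)}(t)|\le C_l\,t^{-3/2-l}e^{-3\gamma t/4},\qquad |v|+t|v'|\le Ct^{-2}e^{-\gamma t/2}.\tag{9}
$$

In particular, (6) yields a bound valid for all $\varepsilon$ and $N$:

$$
D\ge\tfrac52\lambda_1N-Cr_1\varepsilon^{-2}+R .\tag{10}
$$

Introduce the constants

$$
p_\infty=\tfrac32a\zeta(\tfrac52),\qquad\kappa=\tfrac32a\zeta(\tfrac32),\qquad\beta=b\zeta(2)=\frac{\pi^3A}{96}.
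$$

Let $p_0$ and $D_0$ be the values of $p$ and $D$ obtained by setting every $r_k$ to $1$ and $R$ to $0$. Then $p_0'=\varepsilon^{3/2}D_0$, and dominated convergence in $k$ gives, as $\varepsilon\to0$,

$$
\begin{aligned}
p_0&=p_\infty-(\beta+o(1))\varepsilon^{1/2}+\lambda_1N\varepsilon^{5/2},\\
D_0&=\tfrac52\lambda_1N-(\tfrac12\beta+o(1))\varepsilon^{-2},\qquad D_0'=(\beta+o(1))\varepsilon^{-3}.
\end{aligned}\tag{11}
$$

By (8) and (9), the capacity of the excited levels, $N_e(\varepsilon)=\sum_kK(k\varepsilon)$, satisfies

$$
N_e=a\zeta(\tfrac32)\varepsilon^{-3/2}-(b+o(1))\varepsilon^{-1}\ln\tfrac1\varepsilon,\qquad N_e'=-(\kappa+o(1))\varepsilon^{-5/2}.\tag{12}
$$

Define $\varepsilon_N$ by $N_e(\varepsilon_N)=N$, so that $\varepsilon_N\asymp N^{-2/3}$, and put

$$
s=(\varepsilon-\varepsilon_N)\,\varepsilon_N^{-3/2},\qquad x=\varepsilon\,[N-N_e(\varepsilon)].
$$

Each term $\varepsilon/(e^{\varepsilon\gamma_j}-1)$ of $\varepsilon N_e$ is decreasing, so $x$ increases with $\varepsilon$. By (12), $x=\kappa s+o(1)$ for bounded $s$.

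### Scaling functions

Let $E_j$ be independent exponential variables of mean one. Let $F$ be the distribution function of $W=\sum_{j\ge2}(E_j-1)/\gamma_j$; this is the limit law that appears in [7–10]. For $\operatorname{Re}w>-\gamma$ we have $\langle e^{-wW}\rangle=e^{\Lambda(w)}$, where

$$
\Lambda(w)=\sum_{j\ge2}\Big[\frac w{\gamma_j}-\ln\Big(1+\frac w{\gamma_j}\Big)\Big]=\int_0^\infty(e^{-tw}-1+tw)K(t)\frac{dt}t .
$$

We need convergence to $F$ that survives differentiation in both temperature and particle number. Put

$$
Q_M=h_M\prod_{j\ge2}(1-e^{-\varepsilon\gamma_j}),\qquad\nabla Q_M=Q_M-Q_{M-1}.
$$

**Lemma 2.** *$F$ is entire, and positive on $\mathbb R$. Fix $S>0$. Let $\hat\varepsilon=\varepsilon(1+\xi\varepsilon^{1/2})$ with $\xi$ complex and $|\xi|\le S$, and let $x_M=\varepsilon[M-N_e(\varepsilon)]$. For small $\varepsilon$ and all $M\ge0$,*

$$
|Q_M(\hat\varepsilon)-1|\le C_S\,e^{-\gamma x_M/2}.\tag{13}
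$$

*As $\varepsilon\to0$, uniformly in $\xi$ and for bounded $x_M$,*

$$
\varepsilon^{-l}\nabla^lQ_M(\hat\varepsilon)=F^{(l)}(x_M+\kappa\xi)+o(1),\qquad l=0,1,2.\tag{14}
$$

*Proof.* Let $G(z,\varepsilon)=\sum_k(z^k-1)K(k\varepsilon)/k$. By (4), the generating function of $Q_M$ is $e^G/(1-z)$. Move the contour of Cauchy's formula across the pole $z=1$, onto the circle $z=e^{-\varepsilon w}$ with $w=-\gamma/2+i\tau$. This gives

$$
Q_M(\hat\varepsilon)=1+\frac1{2\pi}\int_{-\pi/\varepsilon}^{\pi/\varepsilon}e^{M\varepsilon w+G(z,\hat\varepsilon)}\frac{\varepsilon\,d\tau}{1-e^{-\varepsilon w}} .\tag{15}
$$

On this contour $|1-e^{-\varepsilon w}|\asymp\varepsilon|w|$. Each $\nabla$ multiplies the integrand by $1-e^{-\varepsilon w}$.

First take $\xi=0$. The exponent in (15) is

$$
x_Mw+\sum_k(e^{-k\varepsilon w}-1+k\varepsilon w)\frac{K(k\varepsilon)}k .\tag{16}
$$

For fixed $w$ the sum is a Riemann sum with integrand $O(t^{-1/2}e^{-\gamma t/4})$, and it tends to $\Lambda(w)$. Comparing with $\tau=0$, the real part of (16) is at most

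$$
-\tfrac12\gamma x_M+C-\sum_k(1-\cos k\varepsilon\tau)\frac{K(k\varepsilon)}k .
$$

For $|\tau|\ge1$, keep only the terms with $k\le\pi/(\varepsilon|\tau|)$. For these, $1-\cos k\varepsilon\tau\ge c(k\varepsilon\tau)^2$ and $K(k\varepsilon)\ge c(k\varepsilon)^{-3/2}$. The last sum is therefore at least $c|\tau|^{3/2}$.

For general $\xi$, integrate along the segment from $\varepsilon$ to $\hat\varepsilon$:

$$
G(z,\hat\varepsilon)-G(z,\varepsilon)=-\int_\varepsilon^{\hat\varepsilon}\sum_k(z^k-1)\,u(kt)\,dt .
$$

We have $|z^k-1|\le k\varepsilon|w|e^{k\varepsilon\gamma/2}$. For small $\varepsilon$, (9) also gives $|u(kt)|\le u(k\operatorname{Re}t)\le C(k\varepsilon)^{-5/2}e^{-k\varepsilon\gamma/2}$. The difference is thus bounded by $CS|w|\sum_kk^{-3/2}$. By (8) and dominated convergence, it tends to $\kappa\xi w$.

The exponential in (15) is consequently bounded by

$$
C_S\exp\big(-\tfrac12\gamma x_M-c|\tau|^{3/2}+C_S|\tau|\big).
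$$

This proves (13). Dominated convergence gives (14), because Laplace inversion reads

$$
F(x)=1+\frac1{2\pi}\int_{-\infty}^{\infty}e^{xw+\Lambda(w)}\frac{d\tau}w .
$$

The bound $|e^{\Lambda(w)}|\le Ce^{-c|\tau|^{3/2}}$ shows that $F$ is entire. A real zero would force the nondecreasing function $F$ to vanish on a half-line, hence everywhere, which is impossible. ∎

For $\eta>0$, put $X(\eta)=1/\eta-\Lambda'(\eta)$. This function decreases from $+\infty$ to $-\infty$. Define the two scaling functions on $\mathbb R$ by

$$
\psi_{\rm c}=F'/F,\qquad\psi_{\rm g}=\text{the inverse function of }X,
$$

and write $\varphi=-\psi'$ in each ensemble.

**Lemma 3.** *In both ensembles $\varphi'<0$, $\varphi(-\infty)=\infty$ and $\varphi(+\infty)=0$. Moreover, $\psi_{\rm c}<\psi_{\rm g}$ everywhere.*

*Proof.* For $\varphi_{\rm g}$ the claims follow from

$$
1/\varphi_{\rm g}(x)=\sum_{j\ge1}(\gamma_j+\eta)^{-2},\qquad\eta=\psi_{\rm g}(x).\tag{17}
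$$

For $\varphi_{\rm c}$, note that $d_M=[(\nabla Q_M)^2-Q_M\nabla^2Q_M]/(Q_MQ_{M-1})$. By (14), for bounded $x_M$,

$$
d_M=\varepsilon^2[\varphi_{\rm c}(x_M)+o(1)].\tag{18}
$$

Lemma 1 now shows that $\varphi_{\rm c}$ is nonnegative and nonincreasing. It has no zero, since otherwise it would vanish on a half-line, hence identically, and $F$ would be an exponential. Since $\psi_{\rm c}\ge0$, we have $\varphi_{\rm c}(+\infty)=0$.

Next, $\Lambda(\eta)\le C\eta^{3/2}$ by (9). The Chernoff bound $F(x)\le e^{\eta x+\Lambda(\eta)}$ then gives $\ln F(x)\le-c|x|^3$ for $x<0$. So $\varphi_{\rm c}=-(\ln F)''$ is unbounded at $-\infty$.

To prove strict monotonicity, delete the level $\lambda_2$. Lemmas 1 and 2 still apply, so the resulting $\tilde\psi=\tilde F'/\tilde F$ is convex. Convolution with one exponential gives $F'+\gamma F=\gamma\tilde F(x+1/\gamma)$. Thus $g=\psi_{\rm c}+\gamma>0$ satisfies

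$$
g'/g=\tilde\psi(x+1/\gamma)+\gamma-g .
$$

We know that $g'<0$ and $g''\ge0$. At a zero of $g''$ we would also have $g'''=0$. Differentiating the last equation twice would give $2(g'/g)^3=\tilde\psi''\ge0$ there, a contradiction. Hence $\varphi_{\rm c}'=-g''<0$.

Finally, consider the probability density $\eta e^{-\Lambda(\eta)}e^{-\eta x}F(x)$. Its mean is $X(\eta)$. Integration by parts shows that $\psi_{\rm c}$ has expectation $\eta$ under it. Since $\psi_{\rm c}$ is strictly convex, Jensen's inequality gives $\psi_{\rm c}(X(\eta))<\eta=\psi_{\rm g}(X(\eta))$. ∎

### Sign of the compressibility

**Lemma 4.** *In both ensembles the following hold as $N\to\infty$, uniformly in the stated ranges.*

*(i) For every $B>0$ and all sufficiently large $S$, we have $D\ge Br_1\varepsilon^{-2}$ on $s\le-S$.*

*(ii) For every $S$, on $|s|\le S$ we have $D'<0$ and*

$$
\varepsilon^2D=\kappa^2\varphi(\kappa s)-\tfrac12\beta+o(1),\qquad p=p_0-\kappa\varepsilon\,\psi(\kappa s)+o(\varepsilon).
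$$

*(iii) For every $C_1$ and all sufficiently large $S$, on $s\ge S$, $N\varepsilon^2\le C_1$ we have*

$$
\varepsilon^2D=\tfrac52\lambda_1N\varepsilon^2-\tfrac12\beta+O(x^{-2})+o(1),\qquad p=p_0+O(\varepsilon).
$$

*If also $N\varepsilon^2\ge c_1>0$, then $D'>0$, $\;p_{\rm c}=p_0+o(1/N)$ and $p_{\rm g}=p_0-(\kappa+o(1))/N$.*

*Proof in the canonical ensemble.* For (i), we have $x\le1-\kappa S$ throughout $s\le-S$ once $N$ is large. Hence $M=\lfloor N_e(\varepsilon)+(1-\kappa S)/\varepsilon\rfloor$ is at least $N$. Lemma 1 and (18) give

$$
d_N\ge d_M=\varepsilon^2[\varphi_{\rm c}(1-\kappa S)+o(1)].
$$

By (7) and (10),

$$
\varepsilon^2D\ge r_1[c\,\varphi_{\rm c}(1-\kappa S)-C],
$$

with $c,C$ independent of $S$. Lemma 3 now proves (i). This one comparison covers the whole normal phase, including the classical limit.

For (ii) and (iii), put $L=\ln Q_N$. Then

$$
p=p_0-\varepsilon^{5/2}L',\qquad D=D_0-\tfrac52L'-\varepsilon L''.\tag{19}
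$$

Apply (14) at $\varepsilon_N$ with $M=N$. It shows that $L\to\ln F(\kappa s)$ on a complex neighborhood of $[-S,S]$, so all derivatives in $s$ converge as well. Since $\partial_\varepsilon=\varepsilon_N^{-3/2}\partial_s$, (11) and (19) give the two expansions in (ii). They also give

$$
\varepsilon^{7/2}D'=\kappa^3\varphi_{\rm c}'(\kappa s)+o(1)<0 .
$$

For (iii), apply (13) on the disc of radius $\varepsilon^{3/2}$ about $\varepsilon$. For large $x$, Cauchy's estimate gives $|L^{(l)}|\le C_l\varepsilon^{-3l/2}e^{-\gamma x/2}$. When $N\varepsilon^2\asymp1$ we have $x\asymp N^{1/2}$, so these derivatives are smaller than any power of $1/N$. All claims then follow from (11) and (19).

*Proof in the grand canonical ensemble.* Write $z=e^{-\varepsilon\eta}$ and $B_2=\sum_kk^2z^k[1+K(k\varepsilon)]$. By (5), at fixed $\varepsilon$ the quantity $x$ is a decreasing function of $\eta$. As $\varepsilon\to0$, Riemann sums give

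$$
x\to X(\eta),\qquad\varepsilon^2B_0\to\sum_{j\ge1}(\gamma_j+\eta)^{-2},\qquad\varepsilon^3B_2\to2\sum_{j\ge1}(\gamma_j+\eta)^{-3},\tag{20}
$$

locally uniformly in $\eta>0$.

On $s\le-S$ it follows that $\eta\ge\psi_{\rm g}(2-\kappa S)$ for large $N$. Since $B_0/z$ increases with $z$, (17) and (20) give $\varepsilon^2B_0/z\le1/\varphi_{\rm g}(2-\kappa S)+o(1)$. Now (7) and (10) prove (i) as before.

In range (ii), (20) gives $\eta=\psi_{\rm g}(\kappa s)+o(1)$. In range (iii), the ground level holds $n_1=z/(1-z)\ge x/\varepsilon$ particles, so that $1-z\le\varepsilon/x$ and $B_0\ge n_1^2\ge x^2/\varepsilon^2$. In both ranges, therefore, $z\to1$ and $B_0\ge c\varepsilon^{-2}$. Dominated convergence gives

$$
\begin{gathered}
B_1=(\kappa+o(1))\varepsilon^{-5/2},\qquad\sum_kz^kv(k\varepsilon)=-(\tfrac12\beta+o(1))\varepsilon^{-2},\\
p_0-p=(\kappa+o(1))(1-z).
\end{gathered}
$$

These imply all the stated expansions. For the last one, note that $n_1\sim N$ when $N\varepsilon^2\asymp1$.

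It remains to find the sign of $D'$. Using $B_1/B_0=O(\varepsilon^{-1/2})$ and (9), we have

$$
\begin{aligned}
\Big[\sum_kz^kv(k\varepsilon)\Big]'&=\sum_kkz^kv'(k\varepsilon)+\frac{B_1}{B_0}\sum_kkz^kv(k\varepsilon)=(\beta+o(1))\varepsilon^{-3},\\
B_1'&=\sum_kk^2z^ku'(k\varepsilon)+\frac{B_1}{B_0}\sum_kk^2z^ku(k\varepsilon)=O(\varepsilon^{-7/2}),\\
B_0'&=-\sum_kk^2z^ku(k\varepsilon)+\frac{B_1B_2}{B_0}=O(\varepsilon^{-3})+\frac{B_1B_2}{B_0}.
\end{aligned}
$$

Hence

$$
D'=(\beta+o(1))\varepsilon^{-3}+R\,\big[O(\varepsilon^{-1})-B_1B_2/B_0^2\big].
$$

In range (ii), $R\asymp\varepsilon^{-2}$ and $B_1B_2/B_0^2\asymp\varepsilon^{-3/2}$, so $D'<0$. When $N\varepsilon^2\asymp1$, we have $B_0\asymp N^2$ and $B_2=O(N^3)$. Then $R=O(1)$ and the bracket is $O(\varepsilon^{-1})$, so $D'>0$. ∎

### Turning points

By Lemma 3, each ensemble has exactly one solution $x^*$ of

$$
\varphi(x^*)=\theta,\qquad\theta:=\frac{\beta}{2\kappa^2}=\frac{4A}{27\,\zeta(\frac32)^2}.\tag{21}
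$$

Choose $C_1>\beta/\lambda_1$ so large that (10) gives $D>0$ for $N\varepsilon^2\ge C_1$. Choose $S>|x^*|/\kappa$ so large that Lemma 4(i) holds with $B=1$ and the $O(x^{-2})$ term in (iii) is smaller than $\beta/8$. For large $N$, the half-line $\varepsilon>0$ then splits into five intervals.

| Interval | Behavior of $D$ | Reason |
|---|---|---|
| $s\le-S$ | positive | Lemma 4(i) |
| $-S\le s\le S$ | $D'<0$, one sign change | Lemma 4(ii) |
| $s\ge S$, $N\varepsilon^2\le\beta/(10\lambda_1)$ | negative | Lemma 4(iii) |
| $\beta/(10\lambda_1)\le N\varepsilon^2\le C_1$ | $D'>0$, one sign change | Lemma 4(iii) |
| $N\varepsilon^2\ge C_1$ | positive | (10) |

So $D$ has exactly two zeros, both simple. They lie at

$$
\varepsilon^*=\varepsilon_N+\Big(\frac{x^*}\kappa+o(1)\Big)\varepsilon_N^{3/2},\qquad\varepsilon^{**}=(1+o(1))\Big(\frac{\beta}{5\lambda_1N}\Big)^{1/2}.\tag{22}
$$

For bounded $s$, (11) gives $p_0(\varepsilon)=p_0(\varepsilon_N)-\frac12\beta s\,\varepsilon_N+o(\varepsilon_N)$. Lemma 4(ii) therefore yields

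$$
p(\varepsilon^*)=p_0(\varepsilon_N)-(\omega+o(1))\kappa\varepsilon_N,\qquad\omega:=\min_x[\psi(x)+\theta x].\tag{23}
$$

The minimum is attained at $x^*$, and Lemma 3 gives $\omega_{\rm c}<\omega_{\rm g}$.

In both ensembles, $p(\varepsilon^{**})$ is the minimum of $p$ on the fourth interval. Hence Lemma 4(iii) gives

$$
p_{\rm c}(\varepsilon_{\rm c}^{**})-p_{\rm g}(\varepsilon_{\rm g}^{**})=(\kappa+o(1))/N .\tag{24}
$$

Lemma 4 and (11) also show that, uniformly for $\varepsilon\ge\varepsilon^*$ with $N\varepsilon^2$ bounded,

$$
p=p_\infty-(\beta+o(1))\varepsilon^{1/2}+\lambda_1N\varepsilon^{5/2}.\tag{25}
$$

In particular,

$$
p_\infty-p(\varepsilon^*)\sim\beta\varepsilon_N^{1/2},\qquad p_\infty-p(\varepsilon^{**})\sim\tfrac45\beta(\varepsilon^{**})^{1/2}.\tag{26}
$$

### Coexistence

By (5),

$$
\lambda_1N\varepsilon^{5/2}\le p\le\lambda_1N\varepsilon^{5/2}+r_1\varepsilon^{5/2}\sum_ku(k\varepsilon),\qquad r_1\le N/K(\varepsilon).\tag{27}
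$$

At fixed $N$, therefore, $p(0^+)=0$ and $p(\infty)=\infty$. For $p(\varepsilon^{**})\le q\le p(\varepsilon^*)$, the equation $p=q$ has a gas root $\varepsilon_-\le\varepsilon^*$ and a condensed root $\varepsilon_+\ge\varepsilon^{**}$.

At fixed temperature, $P\propto p$ and $V\propto\varepsilon^{-3/2}$. The two roots thus have equal Gibbs free energy precisely when

$$
J(q):=\int_{\varepsilon_-}^{\varepsilon_+}(p-q)\,\varepsilon^{-5/2}d\varepsilon=0 .
$$

The function $J$ is strictly decreasing and has opposite signs at the two ends of its range. It therefore has exactly one zero.

To locate it, put $q=p_\infty-\nu\beta\varepsilon_N^{1/2}$ with $\frac54\le\nu\le2$. By (25),

$$
\varepsilon_+\sim(\beta/\lambda_1N)^{1/2}\sim\sqrt5\,\varepsilon^{**}.
$$

On $[\varepsilon_-,\varepsilon^*]$ we have $p\ge q$, so (27) forces $r_1\ge\frac12$. Lemma 4(i) then gives $p'\ge\frac12B\varepsilon_N^{-1/2}$ on the part of this interval where $s\le-S$. The total rise of $p$ over the interval is $O(\varepsilon_N^{1/2})$, and $B$ is arbitrary. Hence $\varepsilon_-\sim\varepsilon_N$, and the interval contributes only $o(\varepsilon_N^{-1})$ to $J$.

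Integrating (25) over $[\varepsilon^*,\varepsilon_+]$, and using $N\varepsilon_+=O(N^{1/2})=o(\varepsilon_N^{-1})$, we find

$$
J=\beta\varepsilon_N^{-1}\big(\tfrac23\nu-1+o(1)\big).
$$

Coexistence therefore occurs at $\nu=\frac32+o(1)$.

### Results in physical variables

Set $\mathcal T_P^{\rm BEC}=[a\zeta(\frac52)]^{-2/5}$ and $\mathcal T_\rho^{\rm BEC}=[a\zeta(\frac32)]^{-2/3}$, the constants of [3]. Below, $\simeq$ means that the last term displayed is exact up to a factor $1+o(1)$ as $N\to\infty$. Inserting (12), (22)–(24), (26) and the value of $\nu$ into (2) completes the proof of our main result.

**Theorem.** *For every bounded connected Lipschitz domain $\Omega\subset\mathbb R^3$ there is an $N_0(\Omega)$ with the following property. For $N\ge N_0$, in either ensemble, the isobar has exactly two turning points. Both are nondegenerate, and the gas is mechanically unstable exactly between them. The following asymptotics hold.*

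- *Supercooling point, located by (21) and (22):*

$$
\begin{aligned}
\mathcal T_P^*/\mathcal T_P^{\rm BEC}&\simeq1+\frac{\pi^3A}{360}\Big[(\mathcal T_P^{\rm BEC})^5/\mathcal T_\rho^{\rm BEC}\Big]^{1/2}N^{-1/3},\\
\mathcal V_P^*&\simeq\big(\mathcal T_\rho^{\rm BEC}/\mathcal T_P^{\rm BEC}\big)^{3/2}\Big(N+\frac{\pi A}{24}\mathcal T_\rho^{\rm BEC}N^{2/3}\ln N\Big).
\end{aligned}\tag{28}
$$

- *Superheating point:*

$$
\begin{aligned}
\mathcal T_P^{**}/\mathcal T_P^{\rm BEC}&\simeq1+\frac{\pi^3A}{450}\Big(\frac{\pi^3A}{480\lambda_1}\Big)^{1/4}(\mathcal T_P^{\rm BEC})^{5/2}N^{-1/4},\\
\mathcal V_P^{**}&\simeq(\mathcal T_P^{\rm BEC})^{-3/2}\Big(\frac{480\lambda_1}{\pi^3A}\Big)^{3/4}N^{3/4}.
\end{aligned}\tag{29}
$$

- *Equilibrium transition, which is unique:*

$$
\begin{aligned}
\mathcal T_P^{\rm eq}-\mathcal T_P^{\rm BEC}&\simeq\tfrac32\big(\mathcal T_P^*-\mathcal T_P^{\rm BEC}\big),\\
\frac{V_{\rm gas}}{V_{\rm cond}}&\simeq5^{3/4}\frac{\mathcal V_P^*}{\mathcal V_P^{**}}\simeq\frac1{\zeta(\frac32)}\Big(\frac{\pi A}{6\lambda_1}\Big)^{3/4}N^{1/4}.
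\end{aligned}\tag{30}
$$

- *Difference between the ensembles, with $\omega_{\rm g}>\omega_{\rm c}$ given by (23):*

$$
\begin{aligned}
\frac{\mathcal T^*_{P,\rm g}-\mathcal T^*_{P,\rm c}}{\mathcal T_P^{\rm BEC}}&\simeq\frac{2\zeta(\frac32)}{5\zeta(\frac52)}\,\frac{\omega_{\rm g}-\omega_{\rm c}}{\mathcal T_\rho^{\rm BEC}}\,N^{-2/3},\\
\frac{\mathcal T^{**}_{P,\rm g}-\mathcal T^{**}_{P,\rm c}}{\mathcal T_P^{\rm BEC}}&\simeq\frac{2\zeta(\frac32)}{5\zeta(\frac52)}\,N^{-1}.
\end{aligned}\tag{31}
$$

## III. DISCUSSION

For $A=6$ and $\lambda_1=3$, (28) and (29) reduce to the formulae of Jeon, Kim and Park [3]. Likewise, (17) and (21) reduce to their condition $\sum_{\vec n\in\mathbb N^3}(\vec n^{\,2}-\mu^*)^{-2}=\frac98\zeta(\frac32)^2$, with $\mu^*=3-\eta$. Their temperature and volume formulae are thus proved, and they hold at exactly fixed $N$ as well.

Their condition for $\mu^*$, by contrast, is specific to the grand canonical ensemble. Its canonical counterpart is $-(\ln F)''(x^*)=\theta$. Equation (31) quantifies the near agreement of the ensembles observed numerically in [3] and fixes the sign of the discrepancy. At the superheating point, the leading discrepancy does not depend on the shape.

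The decomposition (6) identifies the mechanism. The sum over $v$ is a surface effect, and for small $\varepsilon$ it destabilizes the gas. The nonnegative term $R$, which comes from holding $N$ fixed, overcomes it on the gas side of the supercooling point. The zero-point term $\frac52\lambda_1N$ overcomes it on the condensed side of the superheating point. By the isoperimetric inequality, the ball has the smallest leading supercooling shift and the smallest leading equilibrium shift.

Ref. [3] estimated the volume expansion by $\mathcal V_P^*/\mathcal V_P^{**}$, which compares states at two different temperatures. By (30), the expansion between coexisting states is larger by the shape-independent factor $5^{3/4}\approx3.34$. For Avogadro's number of particles in a cube, the leading term is about $3.5\times10^5$.

Our proof gives no numerical value for $N_0(\Omega)$. The sharp thresholds $7616$ and $14393$ for the cube [1,3] therefore remain numerical results.

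In conclusion, for all sufficiently large $N$ the isobar of the ideal Bose gas has a single zigzag in every Lipschitz container, whether the particle number is fixed exactly or only on average. Its turning points and its equilibrium transition are given by (28)–(31).
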